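\documentclass[a4paper]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\KK{{\mathcal K}}
\def\eps{\varepsilon}
\def\conv{{\rm conv}}
\def\Vol{{\rm Vol}}
\def\fl#1{\lfloor #1 \rfloor}

\title[Sharp degree bounds for $\eps$-lc toric Fano varieties]{Sharp degree bounds for $\eps$-log canonical toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
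We determine, in every dimension $d \ge 3$, the largest anticanonical degree of an $\eps$-log canonical toric Fano variety and the unique variety attaining it, for all $\eps$ in an explicit set of real numbers which has density one at zero.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{toric Fano variety} is a normal projective toric variety $X$ over the complex numbers whose anticanonical divisor $-\KK_X$ is $\QQ$-Cartier and ample. The $\QQ$-factorial ones of Picard number one are the \emph{fake weighted projective spaces}. For a real number $0<\eps\le 1$, one calls $X$ \emph{$\eps$-log canonical}, or \emph{$\eps$-lc}, if all its log discrepancies are at least $\eps$. If $X$ has Gorenstein index $\iota$, then its minimal log discrepancy is $p/\iota$ for a positive integer $p$; in particular, $X$ is $1/\iota$-lc. By Borisov and Borisov~\cite{BoBo}, there are only finitely many $\eps$-lc toric Fano varieties of a given dimension $d$, and we ask for the maximum of their degrees $(-\KK_X)^d$.

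B\"auerle~\cite{Bae} found the sharp degree bound for fake weighted projective spaces of Gorenstein index $\iota$, after Nill~\cite{Ni} had treated $\iota=1$. For $d \ge 3$, the same bound holds for all $1/\iota$-lc toric Fano varieties. This is due to Averkov, Kr\"umpelmann and Nill~\cite{AKN} and Balletti, Kasprzyk and Nill~\cite{BKN} for $\iota=1$, and to Zou~\cite{Zou} for $\iota\ge2$; see also Ambro~\cite{Am} for the $\alpha$-invariant. These results concern the values $\eps=1/\iota$ only. For arbitrary $\eps$, Jiang~\cite{Ji} gives the sharp bound for surfaces, and Bie, Du and Yu~\cite{BDY} obtain the optimal order of growth in $1/\eps$ in any dimension, both without assuming $X$ to be toric.

Here we extend the sharp bounds of B\"auerle and Zou from reciprocals of integers to most small real numbers $\eps$. The Sylvester sequence is replaced by the two sequences
\[
t_0 := \frac1\eps, \qquad u_0 := \frac2\eps, \qquad
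t_{j+1} := t_j + t_j\fl{t_j}, \qquad u_{j+1} := u_j + t_j\fl{u_j}.
\]
On non-integers, the first recursion is the approximate squaring map of Lagarias and Sloane~\cite{LaSl}. Descending from $j=d-2$ to $j=0$, we define weights by
\[
q_j := \fl{t_j}(q_{j+1}+\dots+q_{d-2})+\fl{u_j},
\qquad
Q(\eps,d) := (q_0,\dots,q_{d-2},1,1).
\]
We call a real number $y>0$ \emph{regular} if $\fl{y}+1-y \ge 10/y$ holds, that is, if $y$ does not lie just below an integer.

\begin{introthm}\label{thm:main}
Let $d\ge3$ and $0<\eps\le 1/20$, and assume that $t_j$ and $u_j$ are regular for $j=0,\dots,d-3$. Then every $d$-dimensional $\eps$-lc toric Fano variety $X$ satisfies
\[
(-\KK_X)^d \ \le \ \frac{(\eps\, u_{d-1})^d}{q_0\cdots q_{d-2}}.
\]
The weighted projective space $\PP(Q(\eps,d))$ is $\eps$-lc, and up to isomorphism it is the only such variety attaining the bound.
\end{introthm}

The regularity assumption holds in all dimensions at once if $\eps=p/\iota$ with integers satisfying $\iota\ge10p^2$. For any integer $n \ge 20$, it also holds for all $1/\eps\in[n,n+1)$ outside a set of measure at most $60/(n-1)$; see Proposition~\ref{prop:measure}. For $\eps=1/\iota$ we recover the extremal weights of~\cite{Bae,Zou}. A first new case is $Q(2/41,3)=(17661,881,1,1)$. If $1/\eps$ is not an integer, then Zou's bound for $\iota=\lceil 1/\eps\rceil$ exceeds ours by a factor growing doubly exponentially in $d$, because $t_1<\iota^2$ takes the place of $\iota(\iota+1)$.

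It is natural to expect the same formula for every small $\eps$, but this is false. Proposition~\ref{prop:counter} shows that Theorem~\ref{thm:main} fails as soon as the constant $10$ in the definition of regularity is replaced by a number less than $1$. We do not determine the exact maximum for the excluded values of $\eps$. However, we have the following estimate for all $\eps \le 1/20$. Write $S(y):=y(y+1)$, and $S^m$ for the $m$-th iterate of $S$.

\begin{introthm}\label{thm:all}
Let $d\ge3$ and $0<\eps\le1/20$. Take any $0\le\ell\le d-1$ such that $t_j$ is regular for all $j<\ell$. Then the maximal degree $V$ of a $d$-dimensional $\eps$-lc toric Fano variety satisfies
\[
2(1-\eps)\,\eps^{d+1}\,t_{d-1}^2 \ \le \ V \ \le \ 2(1+3\eps)\,\eps^{d+1}\,S^{d-1-\ell}(t_\ell)^2 .
\]
\end{introthm}

Section~\ref{sec:polytopes} collects what we need on polytopes. Section~\ref{sec:tuples} turns the $\eps$-lc condition into a Diophantine condition on barycentric coordinates and treats the extremal example. The core of the proof is Section~\ref{sec:bounds}. The product-sum inequalities used in~\cite{AKN,Bae,Ni,Zou} do not see the rounding in our recursion. We complement them by a covering argument, which forces the largest barycentric coordinate of a nearly extremal simplex to lie very close to $\fl{t_0}/(\fl{t_0}+1)$ and thereby allows an induction on the dimension. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:regular} examines the regularity assumption.

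\section{Toric Fano varieties}\label{sec:polytopes}

Let $N$ be a lattice of rank $d$ with dual lattice $M$, and let $P\subseteq N_\RR$ be a lattice polytope having the origin in its interior. We write
\[
P^* \ := \ \{f\in M_\RR;\ f(v)\ge-1 \text{ for all } v\in P\},
\]
and $\Vol(P^*)$ for $d!$ times its volume with respect to $M$. We call $P$ \emph{$\eps$-lc} if the origin is the only lattice point in the interior of $\eps P$.

Every toric Fano variety is the variety $X(P)$ of the face fan of such a polytope $P$ with primitive vertices. It is $\eps$-lc if and only if $P$ is, and its degree is $\Vol(P^*)$; see for instance~\cite[Sect.~2.2]{Zou}.

If $P=\conv(v_0,\dots,v_d)$ is a simplex, then its \emph{weights} are the positive integers $w_i:=|\det(v_j;\,j\ne i)|$. With $h:=w_0+\dots+w_d$, the origin has the barycentric coordinates $w_i/h$, and \cite[Prop.~3.6]{Ni} gives
\begin{equation}\label{eq:vol}
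\Vol(P^*) \ = \ \frac{h^d}{w_0\cdots w_d}.
\end{equation}
If $w_{d-1}=w_d=1$, then the vertices are primitive and generate $N$, and $X(P)$ is the weighted projective space $\PP(w_0,\dots,w_d)$; see~\cite[Sect.~2]{Bae}.

\section{Admissible tuples}\label{sec:tuples}

We express the degree through a function $H_t$ on tuples of real numbers and estimate its value for the weights $Q(\eps,d)$. From now on, $t\ge20$ is a real number and $\eps\le1/20$. For a tuple $z$, we denote by $|z|$ the sum of its entries, without taking absolute values.

\begin{definition}
Let $k\ge0$ and $x=(x_0,\dots,x_{k-1})\in\RR_{>0}^k$ with $\delta(x):=1-|x|>0$. A \emph{$t$-obstruction} for $x$ is a vector $0\ne z\in\ZZ^k$ with
\[
|z|\ge0, \qquad z_i<(|z|+1/t)\,x_i \quad\text{for all } i.
\]
We call $x$ \emph{$t$-admissible} if it has no $t$-obstruction, and \emph{ordered} if it is empty or $x_0\ge\dots\ge x_{k-1}\ge\delta(x)/2$ holds. Moreover, we set
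\[
\kappa_t(x):=\frac{x_0\cdots x_{k-1}}{t^{k+1}},\qquad
\rho_t(x):=\frac{\delta(x)}{t},\qquad
H_t(x):=\frac1{\kappa_t(x)\rho_t(x)}.
\]
\end{definition}

Replacing the negative entries of an obstruction by zero gives an obstruction again. So it suffices to consider obstructions with nonnegative entries, and admissibility is preserved when entries of $x$ are decreased or omitted. Testing with unit vectors shows that the entries of a $t$-admissible tuple are at most $t/(t+1)$.

\begin{proposition}\label{prop:simplex}
Let $P$ be a $d$-dimensional lattice simplex with the origin in its interior and with weights $w_0\ge\dots\ge w_d$ of sum $h$. Set $t:=1/\eps$ and $x:=(w_0,\dots,w_{d-2})/h$. Then $x$ is ordered and
\[
\Vol(P^*) \ = \ \Bigl(\frac1{w_{d-1}}+\frac1{w_d}\Bigr)\,\eps^{d+1}H_t(x).
\]
If $P$ is $\eps$-lc, then $(w_0,\dots,w_{d-1})/h$ and $x$ are $t$-admissible. Conversely, if $x$ is $t$-admissible and $w_{d-1}=w_d=1$, then $P$ is $\eps$-lc.
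\end{proposition}

\begin{proof}
Clearly $x$ is ordered, and the formula restates~\eqref{eq:vol}. Suppose that $z\in\ZZ^d$ is an obstruction for $(w_0,\dots,w_{d-1})/h$ and put $z_d:=0$. Then
\[
-\sum_{i=0}^{d-1} z_iv_i \ = \ \sum_{i=0}^d\Bigl((|z|+\eps)\frac{w_i}{h}-z_i\Bigr)v_i
\]
is a nonzero lattice point. The coefficients on the right are positive with sum $\eps$, so $P$ is not $\eps$-lc.

For the converse, let $v=\sum\alpha_iv_i\in N$ with $\alpha_i>0$ and $|\alpha|=\eps$. Write $v=-\sum z_iv_i$ with $z\in\ZZ^{d+1}$. Then $\alpha+z=cw$ for some $c \in \RR$, and adding a multiple of $w$ to $z$ we achieve $0<c\le1$. This forces $z_{d-1}=z_d=0$ and $z_i\ge0$ for all $i$. Moreover $ch=|z|+\eps$, so $z_i<cw_i=(|z|+\eps)x_i$ for $i\le d-2$. Admissibility yields $z=0$, hence $v=0$.
\end{proof}

Part~(i) of the next Lemma is the product-sum inequality of Averkov~\cite{Av}; see \cite{Am} and \cite[Sect.~3]{Zou} for integral $t$. Part~(ii) is its counterpart for coverings.

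\begin{lemma}\label{lem:cube}
Let $x\in\RR^k_{>0}$ be $t$-admissible.
\begin{enumerate}
\item We have $\kappa_t(x)\le\rho_t(x)$.
\item If $2\kappa_t(x)>\rho_t(x)$, then for every $a\in\RR$ there is $z\in\ZZ^k$ with
\[
z_i<(|z|+a)\,x_i \ \text{ for all } i, \qquad a-\frac2t<(|z|+a)\,\delta(x)\le a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, the linear map $A(z):=(z_i/x_i-|z|)_i$ has determinant $\delta(x)/(x_0\cdots x_{k-1})$. The lattice $\Lambda:=A(\ZZ^k)$ meets $(-1/t,1/t)^k$ only in the origin, since otherwise some $z$ or its negative would be an obstruction. Thus $C:=(0,1/t)^k$ injects into the torus $\RR^k/\Lambda$, where it occupies the proportion $\kappa_t(x)/\rho_t(x)$. This proves~(i). If the proportion exceeds $1/2$, then the images of $C$ and $(a,\dots,a)-C$ meet. So $A(z)\in(a-2/t,a)^k$ for some $z \in \ZZ^k$, and (ii) follows from $\sum x_iA(z)_i=|z|\,\delta(x)$.
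\end{proof}

Our induction uses the following operation. For a tuple $x$ of length $k\ge1$, put
\[
b:=\fl t,\qquad t':=(b+1)t,\qquad \tau:=x_0-\frac b{b+1},\qquad x':=(b+1)(x_1,\dots,x_{k-1}).
\]
Then $\delta(x')=(b+1)(\delta(x)+\tau)$. If this number is positive, then
\begin{gather}
\kappa_{t'}(x')=\frac{t}{(b+1)x_0}\,\kappa_t(x),\qquad \rho_{t'}(x')=\frac{\delta(x)+\tau}{t},\label{eq:red}\\
H_t(x)=\frac{t}{(b+1)x_0}\Bigl(1+\frac{\tau}{\delta(x)}\Bigr)H_{t'}(x').\label{eq:redH}
\end{gather}
For $t$-admissible $x$ we have $t/x_0\ge t+1$, and hence $\kappa_{t'}(x')\ge\kappa_t(x)$. If $x=w/(|w|+\lambda)$ with $\lambda>0$ and $w=(w_0,\tilde w)$, then
\begin{equation}\label{eq:redw}
x'=\frac{\tilde w}{|\tilde w|+\lambda'},\quad 1+\frac\tau{\delta(x)}=\frac{\lambda'}{\lambda},
\quad\text{where}\quad B:=w_0-b|\tilde w|,\quad \lambda':=\frac{\lambda+B}{b+1}.
\end{equation}

We turn to the weights $Q(\eps,d)$. Let $k:=d-1$ and set
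\[
b_i:=\fl{t_i},\qquad \lambda_i:=\frac{u_i}{t_i},\qquad
g^{[i]}:=\frac{(q_i,\dots,q_{k-1})}{q_i+\dots+q_{k-1}+\lambda_i}\qquad(0\le i\le k).
\]
We have $\lambda_0=2$ and $\lambda_{i+1}=(\lambda_i+\fl{u_i})/(b_i+1)$. So the above operation, for $t=t_i$, takes $g^{[i]}$ to $g^{[i+1]}$.

\begin{proposition}\label{prop:example}
Without any regularity assumption, the following hold.
\begin{enumerate}
\item We have $1.9<\lambda_i<40/19$ for all $i$.
\item Every $g^{[i]}$ is ordered and $t_i$-admissible.
\item For $i\le k-1$ we have
\[
H_{t_i}(g^{[i]}) \ \ge \ \Bigl(1-\frac{0.6}{t_i}\Bigr)\,S(t_{k-1})^2\,\prod_{j=i}^{k-2}\Bigl(\frac{t_j+1}{b_j+1}\Bigr)^2 .
\]
\item The space $\PP(Q(\eps,d))$ is $\eps$-lc of degree
\[
2\eps^{d+1}H_{t_0}(g^{[0]}) \ = \ \frac{(\eps u_{d-1})^d}{q_0\cdots q_{d-2}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
From $t_{j+1}>t_j^2$ we get $\sum_{j\ge i}1/t_j<1/(t_i-1)$ and $\prod_{j \ge 0}(1+1/t_j)<20/19$. Together with $\lambda_j-1/t_j<\lambda_{j+1}<\lambda_j(1+1/t_j)$, this gives~(i).

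We prove (ii). The tuples are obviously ordered. For admissibility we use descending induction, starting with the empty tuple $g^{[k]}$. Drop the index $i$ from $t_i,b_i,\lambda_i$ and write $W:=q_{i+1}+\dots+q_{k-1}$. Suppose that $z=(z_i,\dots,z_{k-1})\ge0$ is an obstruction for $g^{[i]}$. Put $s:=|z|-z_i$ and $c:=(|z|+1/t)/(q_i+W+\lambda)$. Then $z_j<cq_j$ for all $j$, and
\[
1/t \ = \ (cq_i-z_i)+(cW-s)+c\lambda
\]
is a sum of nonnegative terms. As $b\le t$ and $\fl{u_i}\le\lambda t$, we obtain
\[
z_i \ < \ cq_i \ = \ bs+b(cW-s)+c\fl{u_i} \ \le \ bs+1 .
\]
Hence $z_i\le bs$. It follows that $s>0$ and $c\le(s+1/t_{i+1})/(W+\lambda_{i+1})$. So $(z_{i+1},\dots,z_{k-1})$ is a $t_{i+1}$-obstruction for $g^{[i+1]}$, a contradiction.

For (iii), put $\theta_j:=1-1/(1.9\,t_j)$. Then $(\lambda_j+\fl{u_j})/\lambda_j\ge t_j+1-1/\lambda_j\ge\theta_j(t_j+1)$, and the first entry of $g^{[j]}$ is at most $t_j/(t_j+1)$. Therefore \eqref{eq:redH} and~\eqref{eq:redw} give
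\[
H_{t_j}(g^{[j]}) \ \ge \ \theta_j\Bigl(\frac{t_j+1}{b_j+1}\Bigr)^2H_{t_{j+1}}(g^{[j+1]}).
\]
Now use $H_{t_k}(g^{[k]})=t_k^2=t_{k-1}^2(b_{k-1}+1)^2$ and $\prod_{j\ge i}\theta_j\ge1-0.6/t_i$.

Finally, the sum of the weights is $(b_0+1)\cdots(b_{k-1}+1)\lambda_k=\eps u_k$. Thus (iv) follows from (ii), Proposition~\ref{prop:simplex} and~\eqref{eq:vol}.
\end{proof}

\section{Sharp bounds for admissible tuples}\label{sec:bounds}

This section has two results: a bound on $H_t$ for real tuples, and the exact maximum of $H_t$ on tuples of the form $w/(|w|+2)$ with $w$ integral. We state both and then prove them with the help of four Lemmas.

\begin{definition}
A \emph{$t$-chain of depth $\ell\ge0$} is a sequence $T_0=t,T_1,T_2,\dots$ such that $T_j$ is regular and $T_{j+1}=T_j(\fl{T_j}+1)$ for $j<\ell$, while $T_{j+1}=S(T_j)$ for $j\ge\ell$.
\end{definition}

Note that $T_{j+1}>T_j^2$ holds and that $T_1,T_2,\dots$ is a $T_1$-chain.

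\begin{proposition}\label{prop:real}
For every $t$-chain $(T_j)$ and every ordered $t$-admissible tuple $x$ of length $k$ we have $H_t(x)\le(1+3/t)\,T_k^2$.
\end{proposition}

\begin{proposition}\label{prop:exact}
Let $d$ and $\eps$ be as in Theorem~\ref{thm:main} and $k=d-1$. Let $w\in\ZZ_{\ge1}^k$ be such that $x=w/(|w|+2)$ is ordered and $t_0$-admissible. If $H_{t_0}(x)\ge H_{t_0}(g^{[0]})$, then $w=(q_0,\dots,q_{k-1})$.
\end{proposition}

Given $x$, we write $x^{(j)}:=(x_0,\dots,x_{j-1})$ and denote by $\delta_j,\kappa_j,\rho_j,H_j$ the values of $\delta,\kappa_t,\rho_t,H_t$ at $x^{(j)}$. The first Lemma plays the role of the optimization method of Izhboldin and Kurliandchik used in~\cite{AKN,Bae,Ni,Zou}. Its proof is a variant of Soundararajan's majorization argument~\cite{So}.

\begin{lemma}\label{lem:compare}
Let $x$ be ordered and $t$-admissible of length $k \ge 1$.
\begin{enumerate}
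\item Let $\hat x$ be a tuple of length $j<k$ with $\hat x_i\ge x_i$ for $i<j$ and $\kappa_t(\hat x)\le\rho_t(\hat x)$. Then $H_t(x)^{1/2}\le S^{k-j}\bigl(H_t(\hat x)^{1/2}\bigr)$.
\item We have $H_t(x)\le S^k(t)^2$, and $\rho_l\ge1/S^l(t)$ for $0\le l\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_i:=x_i/t$ and mark the data of $\hat x$ by a hat. Extend $\hat x$ to length $k$ by $\hat y_i:=\hat\rho_i/(1+\hat\kappa_i)$ for $i\ge j$. For these $i$ we have
\[
\hat\kappa_{i+1}=\hat\rho_{i+1}=\frac{\hat\kappa_i\hat\rho_i}{1+\hat\kappa_i},
\qquad
\hat H_{i+1}^{1/2}=(1+\hat\kappa_i)\hat H_i\le S\bigl(\hat H_i^{1/2}\bigr).
\]
So for (i) it suffices to show $H_k\le\hat H_k$. Let $E_l:=\rho_l-\hat\rho_l$. Then $E_0=0$, and $E_l\ge0$ for $l\le j$. Partial summation gives
\[
\log\frac{\kappa_l}{\hat\kappa_l}
\ \ge \ \sum_{i=0}^{l-1}\frac{y_i-\hat y_i}{y_i}
\ = \ \sum_{i=1}^{l-1}E_i\Bigl(\frac1{y_i}-\frac1{y_{i-1}}\Bigr)-\frac{E_l}{y_{l-1}}.
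\]
If $l$ were the first index with $E_l<0$, we would get $\kappa_l>\hat\kappa_l=\hat\rho_l>\rho_l$, contradicting Lemma~\ref{lem:cube}. Hence all $E_l$ are nonnegative, and it remains to show $\log(\rho_k/\hat\rho_k)\ge E_k/y_{k-1}$. If $\rho_k\le y_{k-1}$, this follows from $\log(\rho_k/\hat\rho_k)\ge E_k/\rho_k$. Otherwise, using $\hat\kappa_{k-1}\le1/t$, we have
\[
2\rho_k \ > \ \rho_{k-1} \ \ge \ \hat\rho_{k-1} \ \ge \ (t+1)\hat\rho_k .
\]
Then $\log(\rho_k/\hat\rho_k)>2\ge\rho_k/y_{k-1} \ge E_k/y_{k-1}$, as $x$ is ordered. This proves~(i). For (ii), take $j=0$; then $\hat\kappa_l=\hat\rho_l=1/S^l(t)$ for all $l$.
\end{proof}

\begin{lemma}\label{lem:descend}
If $x$ is $t$-admissible of positive length and $\tau\ge-b\,\delta(x)/(b+1)$, then $x'$ is $t'$-admissible.
\end{lemma}

\begin{proof}
The assumption gives $\delta(x)+\tau>0$ and $-\tau\le b(\delta(x)+\tau)$. Suppose that $z=(z_1,\dots,z_{k-1})\ge0$ is a $t'$-obstruction for $x'$. Put $s:=|z|$ and $\sigma:=(b+1)s+1/t$, so that $z_i<\sigma x_i$ for $i\ge1$. Summing these inequalities yields $\sigma(\delta(x)+\tau)<1/t'$. Hence $\sigma x_0=bs+b/t'+\sigma\tau>bs$, and $(bs,z)$ is a $t$-obstruction for $x$.
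\end{proof}

We prove Proposition~\ref{prop:real} by induction on $k$, for all $t$ simultaneously. The next two Lemmas refer to the following situation. Its last assumption becomes superfluous once the induction is complete.

\begin{setting}\label{set:near}
Let $(T_j)$ be a $t$-chain of positive depth, so that $t$ is regular and $T_1=t'$. Put $\gamma:=(t+10/t)/(b+1)$; then $20/21<\gamma\le1$. Let $x$ be ordered and $t$-admissible of length $k\ge2$ with $H_t(x)\ge\gamma^2T_k^2$. Assume that Proposition~\ref{prop:real} holds for all lengths less than $k$.
\end{setting}

\begin{lemma}\label{lem:sizes}
In Setting~\ref{set:near}, the following hold for $1\le j\le k$.
\begin{enumerate}
\item If $j<k$, then $H_j>\frac{t}{b+1}\bigl(1+\frac8{t^2}\bigr)T_j^2$.
\item We have $\delta_j\le1.5\,\delta_{j-1}/T_{j-1}$. In particular, $\delta_j\le x_{j-1}$.
\item We have $\kappa_j>\frac23\rho_j$ and $\delta_j\le1.3\,t/T_j$.
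\item We have $(b+1)x_0>b-2/(b-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1 \le j<k$ and let $\hat x$ be as in Lemma~\ref{lem:compare}~(i). Since $S(y)+1\le(y+1)^2$ and $T_k\ge T_j^{2^{k-j}}$, that Lemma gives $H_t(\hat x)^{1/2}+1>\gamma^{1/2}T_j$. Therefore
\begin{equation}\label{eq:lower}
H_t(\hat x) \ > \ \Bigl(\gamma-\frac2{t'}\Bigr)T_j^2 \ = \ \frac{t}{b+1}\Bigl(1+\frac8{t^2}\Bigr)T_j^2 \ > \ 0.9\,T_j^2 .
\end{equation}
The choice $\hat x=x^{(j)}$ proves (i). Note that $H_k>0.9\,T_k^2$ holds as well.

We prove (ii) by induction on $j$. The tuple $x^{(j-1)}$ is ordered, so $H_{j-1}\le1.15\,T_{j-1}^2$ by Proposition~\ref{prop:real}. If $j<k$, let $\hat x$ arise from $x^{(j)}$ by replacing the last entry with $\max(x_{j-1},\delta_{j-1}/2)$. If this changes the tuple, then $\kappa_t(\hat x)=\kappa_{j-1}\rho_t(\hat x) \le \rho_t(\hat x)$, so \eqref{eq:lower} applies in any case. If $j=k$, let $\hat x:=x$. The ratio $\zeta:=\delta(\hat x)/\delta_{j-1}$ is at most $2/3$. Lemma~\ref{lem:cube}~(i) gives $\rho_{j-1}\ge H_{j-1}^{-1/2}$, and thus
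\[
\zeta(1-\zeta) \ = \ \frac{H_{j-1}}{\rho_{j-1}H_t(\hat x)} \ \le \ \frac{1.15^{3/2}\,T_{j-1}^3}{0.9\,T_j^2} \ < \ \frac{1.38}{T_{j-1}} \ \le \ 0.069 .
\]
This forces $\zeta<0.075$. Hence $\hat x=x^{(j)}$ and $\zeta<1.38/(0.925\,T_{j-1})<1.5/T_{j-1}$.

For (iii) we use $\kappa_j=(1-\zeta)/H_{j-1}$. We have $H_0=T_0^2$, and $\zeta<0.004$ for $j\ge2$. So $\kappa_j\ge0.866/T_j$ for all $j \ge 1$. It follows that $\kappa_j/\rho_j=\kappa_j^2H_j>2/3$ and $\rho_j=1/(\kappa_jH_j)<1.3/T_j$.

Finally, (i) gives $t^3/(x_0\delta_1)=H_1>t^3(b+1)$. So $\delta_1(1-\delta_1)<1/(b+1)<(b-2)/(b-1)^2$. As $\delta_1<1/2$, we conclude $\delta_1<1/(b-1)$, which is~(iv).
\end{proof}

The following Lemma is the main step.

\begin{lemma}\label{lem:key}
In Setting~\ref{set:near}, the tuple $x'$ is ordered and $t'$-admissible, and
\[
-\delta(x) \ < \ \tau \ \le \ \frac{t-b}{b-1}\,\delta(x).
\]
\end{lemma}

\begin{proof}
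We show by induction on $j=1,\dots,k$ that
\begin{equation}\label{eq:ind}
-\frac{b}{b+1}\,\delta_j \ \le \ \tau \ \le \ \frac13\,\delta_j .
\end{equation}
For $j=1$ this follows from $\delta_1+\tau=1/(b+1)$ and $1/(t+1)\le\delta_1\le1$.

Assume \eqref{eq:ind} for some $j\le k$ and put $\xi:=(x^{(j)})'$. This tuple is $t'$-admissible by Lemma~\ref{lem:descend} and ordered by Lemma~\ref{lem:sizes}~(ii). By \eqref{eq:red} and Lemma~\ref{lem:sizes}~(iii),
\[
\kappa_{t'}(\xi) \ \ge \ \kappa_j \ > \ \tfrac23\rho_j \ \ge \ \tfrac12\rho_{t'}(\xi).
\]
Take integers $m\ge0$ and $e\in\{0,1\}$, not both zero, with $m=0$ if $j=k$. Lemma~\ref{lem:cube}~(ii), applied to $\xi$ and $a:=m+(et+1)/t'$, provides $z=(z_1,\dots,z_{j-1})$ such that $\sigma:=(b+1)(|z|+a)$ satisfies $z_i<\sigma x_i$ for $1\le i<j$ and
\begin{equation}\label{eq:sigma}
m+\frac{et-1}{t'} \ < \ \sigma(\delta_j+\tau) \ \le \ m+\frac{et+1}{t'}.
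\end{equation}
In particular $\sigma>0$. With $s:=|z|+m$, consider the vector $(bs+e,z,m)$, omitting the last entry if $m=0$. It is nonzero, and its entries have the sum $\sigma-1/t$, which is an integer and hence nonnegative. This vector is not an obstruction for the corresponding truncation of $x$. Since $\sigma x_0-(bs+e)=\sigma\tau-(et-b)/t'$, we obtain
\begin{equation}\label{eq:alt}
t'\sigma\tau\le et-b \qquad\text{whenever } m=0 \text{ or } m<\sigma x_j .
\end{equation}

If $\tau>0$, then the choice $m=0$, $e=1$ gives $(t-1)\tau<(t-b)(\delta_j+\tau)$. So, whatever the sign of $\tau$,
\begin{equation}\label{eq:tau}
\tau \ \le \ \frac{t-b}{b-1}\,\delta_j .
\end{equation}
For $j=k$ we have now obtained all assertions of the Lemma. Let $j<k$. We have to prove \eqref{eq:ind} for $j+1$, and may assume $\tau\ne0$.

\medskip
\noindent\emph{Case 1.} Let $\tau>0$. Regularity of $t$ means $t(t-b)\le t-10$. With \eqref{eq:tau} and $\delta_{j+1}\le1.5\,\delta_j/t'$ we get
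\[
t'(\delta_{j+1}+\tau) \ \le \ \Bigl(1.5+(t-10)\frac{b+1}{b-1}\Bigr)\delta_j \ < \ (t-2)\delta_j \ < \ (t-1)x_j .
\]
Thus $L:=(t-1)x_j/(t'(\delta_{j+1}+\tau))$ exceeds $1$. Choose $m:=\fl L\ge L/2$ and $e:=1$. By~\eqref{eq:sigma},
\[
\sigma x_j(\delta_j+\tau) \ > \ mx_j+L(\delta_{j+1}+\tau) \ \ge \ m(\delta_j+\tau).
\]
So $\sigma x_j>m$, and \eqref{eq:alt} yields
\[
1 \ > \ t'\sigma\tau \ > \ \frac{t'L\tau}{2x_j} \ = \ \frac{(t-1)\tau}{2(\delta_{j+1}+\tau)}.
\]
Hence $\tau<2\delta_{j+1}/(t-3)<\delta_{j+1}/3$.

\medskip
\noindent\emph{Case 2.} Let $\eta:=-\tau>0$. We first claim
\begin{equation}\label{eq:eta}
\eta \ < \ \frac{b\,\delta_j}{(b+1)(t+1)}.
\end{equation}
Otherwise $(b+1)(1+\tau/\delta_j)\le b+1-b/(t+1)<b+2/t$. Then \eqref{eq:redH}, Proposition~\ref{prop:real} for $\xi$ and Lemma~\ref{lem:sizes}~(iv) give
\[
\frac{H_j}{T_j^2} \ \le \ \frac t{b+1}\cdot\frac{b+2/t}{b-2/(b-1)}\Bigl(1+\frac3{t^2}\Bigr)
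\ \le \ \frac t{b+1}\Bigl(1+\frac{4.5}{t^2}\Bigr)\Bigl(1+\frac3{t^2}\Bigr),
\]
where we used $b\ge20$ and $t<b+1$. This contradicts Lemma~\ref{lem:sizes}~(i) and proves the claim.

Define $L$ by $t'L=b\delta_j/\eta-(b+1)$. By \eqref{eq:eta} we have $L>1$ and $t'L>19\,\delta_j/\eta$. Let $m$ be the largest integer less than $L$ and $e:=0$. Then $m\ge L/2$, so $t'm>9\,\delta_j/\eta$. By~\eqref{eq:sigma},
\[
t'\sigma(\delta_j-\eta) \ < \ t'L+1 \ = \ b(\delta_j-\eta)/\eta,
\]
that is, $t'\sigma\tau>-b$. So \eqref{eq:alt} forces $\sigma x_j\le m$. The lower bound in \eqref{eq:sigma} now gives $(m-1/t')x_j<m(\delta_j-\eta)$, or equivalently $t'm(\eta-\delta_{j+1})<x_j$. As $x_j<\delta_j$, we obtain $\eta-\delta_{j+1}<\eta/9$, and hence $\eta<\frac98\delta_{j+1}$.

Suppose that $\eta>b\,\delta_{j+1}/(b+1)$. Let $y$ arise from $x^{(j+1)}$ by decreasing the last entry to $\delta_j-(b+1)\eta/b$. By \eqref{eq:eta}, the new entry exceeds $0.95\,x_j$. The tuple $y$ is $t$-admissible and $\tau=-b\,\delta(y)/(b+1)$. So $y'$ is $t'$-admissible by Lemma~\ref{lem:descend}, and Lemmas~\ref{lem:cube}~(i) and~\ref{lem:sizes}~(iii) give
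\[
\frac{\eta}{bt} \ = \ \rho_{t'}(y') \ \ge \ \kappa_{t'}(y') \ \ge \ \kappa_t(y) \ > \ 0.95\,\kappa_{j+1} \ > \ \frac{0.6\,\delta_{j+1}}{t}.
\]
Thus $\eta>12\,\delta_{j+1}$, a contradiction. This proves \eqref{eq:ind} for $j+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
For $k=0$ we have $H_t(x)=t^2$. Lemma~\ref{lem:compare}~(ii) settles chains of depth zero. It also settles $k=1$, since $S(t)\le(1+1/t)T_1$. In the remaining cases we may assume $H_t(x)\ge T_k^2$, and by induction we are in Setting~\ref{set:near}. We combine \eqref{eq:redH} with Lemma~\ref{lem:sizes}~(iv), Lemma~\ref{lem:key} and the induction hypothesis for $x'$:
\[
\frac{H_t(x)}{T_k^2} \ \le \ \frac{t(t-1)}{(b+1)(b-2)}\Bigl(1+\frac3{t'}\Bigr)
\ \le \ \frac{t-1}{t-3}\Bigl(1+\frac3{t^2}\Bigr) \ \le \ 1+\frac3t. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $(T_j)$ be the $t_0$-chain of depth $k-1$, so that $T_j=t_j$ for $j<k$ and $T_k=S(t_{k-1})$. For $0\le i\le k-1$, put $B_i:=w_i-b_i(w_{i+1}+\dots+w_{k-1})$ and
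\[
x^{[i]}:=\frac{(w_i,\dots,w_{k-1})}{w_i+\dots+w_{k-1}+\lambda_i},\qquad
R_i:=\frac{H_{t_i}(x^{[i]})}{H_{t_i}(g^{[i]})}.
\]
Our task is to show $B_i=\fl{u_i}$ for all $i$. We do this while proving inductively that $x^{[i]}$ is ordered and $t_i$-admissible with $R_i\ge1-t_i/(5T_k)$. The latter holds for $i=0$. Assume it for some $i$, and drop the index from $t_i,u_i,b_i,\lambda_i,B_i$. Note that $R_i\ge1-0.2/t$.

Let $i\le k-2$. By Proposition~\ref{prop:example}~(iii), the values of $H_t$ at $x^{[i]}$ and $g^{[i]}$ are both at least
\[
\Bigl(1-\frac{0.8}t\Bigr)\Bigl(\frac{t+1}{b+1}\Bigr)^2T_k^2 \ \ge \ \Bigl(\frac{t+1/2}{b+1}\Bigr)^2T_k^2 \ \ge \ \gamma^2T_k^2 .
\]
So both tuples are as in Setting~\ref{set:near}, for the chain $T_i,T_{i+1},\dots$. Lemma~\ref{lem:key} and~\eqref{eq:redw} give $\lambda+B>0$ and
\[
B \ \le \ u+\frac{2\lambda(t-b)}{b-1} \ < \ u+\frac{10}{u} \ \le \ \fl u+1 .
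\]
Here we used $2\lambda u/(b-1)\le2\,(40/19)^2(21/19)<10$ and the regularity of $u$. Hence $B\le\fl u$. Let $\alpha$ and $\beta$ be the first entries of $x^{[i]}$ and $g^{[i]}$. By Lemmas~\ref{lem:sizes} and~\ref{lem:key}, both exceed $0.9$ and differ from $b/(b+1)$ by at most $1.3\,t/T_k$. So $\alpha/\beta\ge1-3t/T_k$. As $t'\ge21t$, the identities \eqref{eq:redH} and~\eqref{eq:redw} yield
\[
R' \ := \ \frac{H_{t'}((x^{[i]})')}{H_{t'}(g^{[i+1]})}
\ = \ R_i\cdot\frac\alpha\beta\cdot\frac{\lambda+\fl u}{\lambda+B}
\ \ge \ \Bigl(1-\frac{t'}{5T_k}\Bigr)\frac{\lambda+\fl u}{\lambda+B}.
\]
If $B<\fl u$, then $\lambda+B\le\lambda(t+1)<2.25\,t$ and $T_k\ge t'^2$ imply $R'>1+0.4/t$. But $(x^{[i]})'$ is ordered and $t'$-admissible by Lemma~\ref{lem:key}, so Propositions~\ref{prop:real} and~\ref{prop:example}~(iii) give
\[
R' \ \le \ \frac{1+3/t'}{1-0.6/t'} \ < \ 1+\frac{0.2}t .
\]
We conclude $B=\fl u$. Then $(x^{[i]})'=x^{[i+1]}$ and $R'=R_{i+1}$, which completes the induction step.

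Let $i=k-1$. Admissibility of the one-entry tuple $(B/(B+\lambda))$ gives $B\le u$, and so $1\le B\le\fl u$. We have $R_i=\psi(B)/\psi(\fl u)$ with the convex function $\psi(y):=y+2\lambda+\lambda^2/y$. It satisfies $\psi(1)<\psi(\fl u-1)<\psi(\fl u)-0.9$ and $\psi(\fl u)<2.4\,t$. Thus $B<\fl u$ would imply $R_i<1-0.3/t$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to pass from simplices to arbitrary polytopes. As in~\cite{BKN,Zou}, we use lower-dimensional simplices spanned by vertices. In our range of $\eps$, a rough estimate is enough.

\begin{lemma}\label{lem:nonsimplex}
Let $P$ be an $\eps$-lc lattice polytope of dimension $d\ge3$, and assume that no $d+1$ of its vertices span a simplex with the origin in its interior. Then $\Vol(P^*)<\eps^{d+1}t_{d-1}^2$.
\end{lemma}

\begin{proof}
Write $t:=1/\eps$. We choose linearly independent vertices $v_0,\dots,v_{d-1}$ one after the other. Given $v_0,\dots,v_{j-1}$, take a vertex $v$ outside their linear span $W$. By Carath\'eodory's theorem, $-v$ is a positive combination of $m$ linearly independent vertices, for some $m$. Together with $v$ they span an $m$-simplex $\Delta$ with the origin in its relative interior, and $m\le d-1$ by assumption. The relative interior of $\eps\Delta$ lies in the interior of $\eps P$, so $\Delta$ is $\eps$-lc in its linear span. Let $\beta_0\ge\dots\ge\beta_m$ be the barycentric coordinates of the origin in $\Delta$.

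Put $i:=\min(j,m-1)$. Any $m$ vertices of $\Delta$ form a basis of its span. So one of the vertices belonging to $\beta_0,\dots,\beta_i$ lies outside $W$, and we call it $v_j$. For $f\in P^*$, the values of $f+1$ at the vertices of $\Delta$ are nonnegative, and their mean with the weights $\beta_0,\dots,\beta_m$ is $1$. With Proposition~\ref{prop:simplex} and Lemma~\ref{lem:compare}~(ii) we get
\[
0 \ \le \ f(v_j)+1 \ \le \ \frac1{\beta_i} \ \le \ \frac{m+1-i}{\beta_i+\dots+\beta_m} \ \le \ \frac{(d-i)\,S^i(t)}{t}.
\]
The right hand side increases with $i$ for $i\le d-2$, so we may replace $i$ there by $\min(j,d-2)$. These inequalities confine $P^*$ to a parallelepiped. From $S^i(t)<(t+1)^{2^i}$ and $(t+1)^3<t^4/17$ we obtain
\[
\Vol(P^*) \ \le \ 2\,(d!)^2\,\eps^d\,(t+1)^{3\cdot2^{d-2}-1} \ < \ \frac{2\,(d!)^2}{17^{2^{d-2}}}\,\eps^{d+1}\,t^{2^d} \ < \ \eps^{d+1}t_{d-1}^2 . \qedhere
\]
\end{proof}

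\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
By Proposition~\ref{prop:example}, the space $\PP(Q(\eps,d))$ is $\eps$-lc, its degree $V_0$ equals the bound in Theorem~\ref{thm:main}, and
\[
V_0 \ = \ 2\eps^{d+1}H_{t_0}(g^{[0]}) \ \ge \ 2(1-0.6\,\eps)\,\eps^{d+1}S(t_{d-2})^2 .
\]
Since $S(t_{d-2})\ge t_{d-1}$, this gives the lower bound in Theorem~\ref{thm:all}.

Let $X=X(P)$ be $\eps$-lc of dimension $d$ and degree at least $V_0$. By Lemma~\ref{lem:nonsimplex}, some vertices of $P$ span a $d$-simplex $\Delta$ with the origin in its interior. It is $\eps$-lc, and $\Vol(P^*)\le\Vol(\Delta^*)$ holds, with equality only for $P=\Delta$. Let $w_0\ge\dots\ge w_d$ be the weights of $\Delta$ and $x$ the ordered $t_0$-admissible tuple from Proposition~\ref{prop:simplex}. Then
\[
V_0 \ \le \ (-\KK_X)^d \ \le \ \Vol(\Delta^*) \ = \ \Bigl(\frac1{w_{d-1}}+\frac1{w_d}\Bigr)\eps^{d+1}H_{t_0}(x).
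\]
Proposition~\ref{prop:real} for the chain of depth $\ell$ gives the upper bound in Theorem~\ref{thm:all}.

Under the assumptions of Theorem~\ref{thm:main}, we may use the chain of depth $d-2$ and obtain
\[
\frac1{w_{d-1}}+\frac1{w_d} \ \ge \ \frac{2(1-0.6\,\eps)}{1+3\eps} \ > \ \frac32 .
\]
Thus $w_{d-1}=w_d=1$ and $H_{t_0}(x)\ge H_{t_0}(g^{[0]})$. By Proposition~\ref{prop:exact}, the weights of $\Delta$ are $Q(\eps,d)$. Hence $\Vol(\Delta^*)=V_0$, which forces $P=\Delta$ and $X\cong\PP(Q(\eps,d))$.
\end{proof}

\section{The regularity assumption}\label{sec:regular}

We show that the assumption of Theorem~\ref{thm:main} usually holds, and that it cannot be dropped.

\begin{proposition}\label{prop:measure}
Call $\eps$ good if $t_j$ and $u_j$ are regular for all $j\ge0$.
\begin{enumerate}
\item If $p$ and $\iota$ are positive integers with $\iota\ge10p^2$, then $p/\iota$ is good.
\item For any integer $n\ge20$, the set of $t_0\in[n,n+1)$ such that $1/t_0$ is not good has Lebesgue measure at most $60/(n-1)$.
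\end{enumerate}
\end{proposition}

\begin{proof}
Each $y\in\{t_j,u_j\}$ is a positive integer multiple of $t_0$. In (i) we therefore have $\fl y+1-y\ge1/p\ge10/y$.

For (ii), partition $[n,n+1)$ into the maximal intervals $I$ on which $\fl{t_i}$ and $\fl{u_i}$ are constant for all $i<j$. Let $l_I$ be the length of $I$. On $I$ we have $t_j=a_It_0$ and $u_j=c_It_0$ with constants $a_I\le c_I\le3a_I$. Put $W_j:=\sum_I1/a_I$, so $W_0=1$. On passing from $j$ to $j+1$, the interval $I$ splits into at most $4a_Il_I+3$ intervals $J$, each with $a_J\ge21a_I$. Hence $W_{j+1}\le(4+3W_j)/21$, and $W_j\le1$ for all $j$.

Both $t_j$ and $u_j$ are at least $n^{2^j}$. So they are regular unless they lie less than $r_j:=10\,n^{-2^j}$ below an integer. For each of the two, this happens on a set of measure at most $\sum_I(l_I+2/a_I)\,r_j\le3r_j$. Finally, $\sum_j6r_j\le60/(n-1)$.
\end{proof}

\begin{proposition}\label{prop:counter}
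Let $a\ge21$ be an integer and
\[
a-\frac12-\frac{a-1}{4a^2-2a+2} \ \le \ \frac1\eps \ < \ a-\frac12 .
\]
Then $X=\PP(2a^3-2a^2+a,\,2a^2-1,\,1,\,1)$ is $\eps$-lc and has larger degree than $\PP(Q(\eps,3))$.
\end{proposition}

\begin{proof}
Let $w_0,w_1$ be the first two weights, $h=2a^3+a+1$ the sum of all weights, $x:=(w_0,w_1)/h$ and $b:=a-1$. With $\mu:=(2a+1)/(2a^2-1)$ we have
\[
aw_0=bh+1,\qquad \frac1{x_1}=a+\mu,\qquad \frac1a<\eps\le\frac{2a^2-a+1}{w_0}<\mu .
\]
Suppose that $z=(bs+e,s)\ge0$, with $e,s \in \ZZ$, is a $1/\eps$-obstruction for $x$. Put $\sigma:=as+e+\eps$. The two inequalities for $z$ read
\[
e-b\eps<\sigma/h,\qquad s\mu<e+\eps .
\]
As $z\ne0$, the second one gives $e\ge1$ and $s\le ea$, and so $\sigma\le e(a^2+1+\eps)$. The first one then yields $(1-b\eps)h<a^2+1+\eps$. This means $\eps>(2a^2-a+1)/w_0$, a contradiction. So $X$ is $\eps$-lc by Proposition~\ref{prop:simplex}. Since $1/x_0\ge1+\eps$, its degree satisfies $h/(x_0x_1)>2a^3(a+1)$.

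For $Q(\eps,3)$ we have $\fl{t_0}=b$ and $\fl{u_0}=2b$. Hence $q_1=\fl{2a/\eps}\le2a^2-a-1$ and $q_0=b(q_1+2)$. The degree of $\PP(Q(\eps,3))$ is therefore
\[
\frac{a^3(q_1+2)^2}{b\,q_1} \ \le \ \frac{a^3(2a^2-a+4)}{a-1} \ < \ 2a^3(a+1). \qedhere
\]
\end{proof}

In Proposition~\ref{prop:counter} the number $t_0$ is regular. At the left end of the interval, the product $u_0(\fl{u_0}+1-u_0)$ tends to $1$ as $a\to\infty$. Thus Theorem~\ref{thm:main} becomes false if $10/y$ is replaced by $c/y$ with $c<1$ in the definition of regularity.

\begin{thebibliography}{99}

\bibitem{Am}
F.~Ambro, \emph{Variation of log canonical thresholds in linear systems}, Int. Math. Res. Not. IMRN (2016), arXiv:1411.2770.

\bibitem{Av}
G.~Averkov, \emph{On the size of lattice simplices with a single interior lattice point}, SIAM J. Discrete Math. \textbf{26} (2012), arXiv:1103.0629.

\bibitem{AKN}
G.~Averkov, J.~Kr\"umpelmann, B.~Nill, \emph{Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}, Adv. Math. \textbf{274} (2015), 118--166.

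\bibitem{BKN}
G.~Balletti, A.~M.~Kasprzyk, B.~Nill, \emph{On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma \textbf{10} (2022), arXiv:1611.02455.

\bibitem{Bae}
A.~B\"auerle, \emph{Sharp degree bounds for fake weighted projective spaces}, arXiv:2207.01709.

\bibitem{BDY}
P.~Bie, P.~Du, Z.~Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem{BoBo}
A.~A.~Borisov, L.~A.~Borisov, \emph{Singular toric Fano varieties}, Mat. Sb. \textbf{183} (1992), no.~2, 134--141.

\bibitem{Ji}
C.~Jiang, \emph{Bounding the volumes of singular weak log del Pezzo surfaces}, Internat. J. Math. \textbf{24} (2013), no.~13.

\bibitem{LaSl}
J.~C.~Lagarias, N.~J.~A.~Sloane, \emph{Approximate squaring}, Experiment. Math. \textbf{13} (2004), arXiv:math/0309389.

\bibitem{Ni}
B.~Nill, \emph{Volume and lattice points of reflexive simplices}, Discrete Comput. Geom. \textbf{37} (2007), 301--320.

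\bibitem{So}
K.~Soundararajan, \emph{Approximating $1$ from below using $n$ Egyptian fractions}, arXiv:math/0502247.

\bibitem{Zou}
Y.~Zou, \emph{Optimal upper bounds for anti-canonical volumes of singular toric Fano varieties}, arXiv:2407.19870.

\end{thebibliography}

\end{document}
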